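# Thiele rules in matching elections by one weighted matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer, Brill and Schmidt-Kraepelin proved that a winning committee of $k$ matchings under any Thiele rule can be computed in $O((kn)^3)$ time when approvals are symmetric or bipartite. Their proof solves the bipartite case and reduces the symmetric case to it through the Gallai–Edmonds structure theorem. We give one short reduction that handles both cases and uses no structure theory. It works whenever no one-way approval lies on an odd cycle. We also shorten the proof of their companion theorem, that sequential PAV satisfies extended justified representation in symmetric elections.

## 1. Setting and results

### Definitions

A *matching election* consists of a set $N$ of $n$ agents, each approving some of the others, and an integer $k\ge1$. Write $[k]=\{1,\dots,k\}$.

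The *approval graph* $G$ is the undirected graph on $N$ with an edge $ab$ whenever at least one of $a,b$ approves the other. The edge is *mutual* if both do, and *one-way* otherwise. The election is *symmetric* if every edge is mutual, and *bipartite* if $G$ is bipartite.

An agent *approves* a matching $M$ if she has a partner in $M$ and approves that partner. Let $N_M$ be the set of agents who approve $M$. Pairs outside $G$ please nobody, so we consider only matchings of $G$; these are the "minimal" matchings of [1]. A *candidate* is a Pareto optimal matching, that is, one for which $N_M$ is inclusion-maximal. A *committee* is a multiset of $k$ candidates.

Fix weights $1=w_1\ge w_2\ge\dots\ge0$. Given a list of matchings, let $h_a$ be the number of them that $a$ approves. The *score* of the list is
$$\sum_{a\in N}(w_1+\dots+w_{h_a}).$$
The rule *$w$-Thiele* selects the committees of maximum score. The rule *seq-$w$-Thiele* runs for $k$ rounds, each time adding a candidate that raises the score most. The weights $w_j=1/j$ give PAV and seq-PAV.

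A committee provides *extended justified representation* (EJR) if, for each $\ell\in[k]$, every set of at least $\ell n/k$ agents who approve a common candidate contains an agent with $h_a\ge\ell$.

### What was known

The main results of Boehmer, Brill and Schmidt-Kraepelin [1] are the following. Numbering and descriptions of proofs refer to the arXiv version.

- **(A)** In symmetric elections and in bipartite elections, a $w$-Thiele committee can be computed in $O((kn)^3)$ time (Corollary 1 and Theorem 4).
- **(B)** In symmetric elections, if $w$ is strictly decreasing, every outcome of seq-$w$-Thiele provides EJR (Theorem 5).

Their proof of (A) has two stages. For a bipartite election, it matches $k$ copies of every agent, pads the result to a regular multigraph, and splits that multigraph using Hall's theorem. For a symmetric election, it builds an auxiliary bipartite election from the Gallai–Edmonds decomposition. It then translates committees in both directions and proves that optimality is preserved (Lemma 2).

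We know of no later simplification of (A) or (B), but two other approaches give parts of (A).

- Trabelsi, Adiga, Kraus, Ravi and Rosenkrantz [2] maximize concave benefits over $k$ matchings by one weighted matching computation. Their graph is bipartite, and only one side receives benefits.
- Polynomial solvability of the symmetric case can be deduced from the matching matroid, matroid union [8], and the greedy theorem for concave functions on polymatroids [9]. This uses more theory. It also fails to cover one-way approvals, where the approver sets of candidates need not be the bases of a matroid.

### What is new

**Theorem 1.** *If no one-way edge lies on an odd cycle of $G$, then for every $w$ a $w$-Thiele committee can be computed in $O((kn)^3)$ time.*

Symmetric elections have no one-way edges, and bipartite elections have no odd cycles. So Theorem 1 contains all of (A). Its proof is our main contribution.

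**Theorem 2.** *Let the election be symmetric, let $\ell\in[k]$, and suppose $w_\ell>w_{\ell+1}$. Let $S$ be a set of more than $\ell n/(k+1)$ agents who approve a common matching. Then every outcome of seq-$w$-Thiele has $h_a\ge\ell$ for some $a\in S$.*

This contains (B), with the smaller Droop quota (see [10]) in place of $n/k$. The appendix gives a short proof of the running times that [1] obtains for the sequential rules.

### The only external result

Like [1], we count arithmetic operations and use Edmonds' algorithm.

**Fact** ([6]; [7, Chapter 26]). *A maximum-weight matching in a graph on $\nu$ vertices can be found in $O(\nu^3)$ time.*

The same bound holds if the matching must cover a prescribed vertex set $R$, provided some matching does. To see this, take $B$ larger than the sum of the nonnegative edge weights, and add $B\,|e\cap R|$ to the weight of each edge $e$.

Some matching algorithm is unavoidable: for $k=1$, the symmetric case of (A) is maximum-cardinality matching in an arbitrary graph.

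## 2. Proof of Theorem 1

Build a graph $H$ with vertices $a_i,\ a'_i,\ a''_i$ for every $a\in N$ and $i\in[k]$. For all $i,j\in[k]$, it has the following edges.

| Name | Edge | Present when | Weight |
|---|---|---|---|
| prize edge | $a'_j\,a''_j$ | always | $w_j$ |
| idle edge | $a_i\,a'_j$ | always | $0$ |
| link | $a_i\,b_i$ | $a$ and $b$ approve each other | $0$ |
| link | $a_i\,b''_j$ | $a$ approves $b$, but $b$ does not approve $a$ | $0$ |

Call a matching of $H$ *feasible* if it covers all vertices $a_i$ and $a'_j$. The vertices $a''_j$ may stay uncovered.

Think of $a_i$ as agent $a$ in round $i$. Each round without an approved partner costs $a$ one of her $k$ prizes. It also frees one vertex $a''_j$, which can host an admirer whom she does not approve.

**Step 1. Every committee gives a feasible matching whose weight equals its score.**

Let the committee be $M_1,\dots,M_k$. For each agent $a$, take her prize edges with $j\le h_a$. Use idle edges to match the $k-h_a$ remaining vertices $a'_j$ to the $k-h_a$ vertices $a_i$ with $a\notin N_{M_i}$.

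It remains to cover $a_i$ when $a$ approves her partner $b$ in $M_i$. If $b$ approves $a$, take the link $a_ib_i$. Otherwise, link $a_i$ to an unused $b''_j$ with $j>h_b$. There are enough of these, since $b$ is asked for at most one in each of the $k-h_b$ rounds that she does not approve.

**Step 2. Every feasible matching $X$ gives $k$ matchings of $G$ whose score is at least the weight of $X$.**

Replace each link in $X$ by an edge between the two agents involved. This gives a multigraph $D$ on $N$ whose edges are copies of edges of $G$.

Fix an agent $a$, and let $g_a$ be the number of vertices $a_i$ covered by links. These links are exactly the edges of $D$ that give $a$ an approved partner. The other $k-g_a$ vertices $a_i$ are matched to vertices $a'_j$, so exactly $g_a$ vertices $a'_j$ are covered by prize edges. Hence:

1. The prize edges of $a$ in $X$ weigh at most $w_1+\dots+w_{g_a}$.
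2. At most $k-g_a$ vertices $a''_j$ are covered by links, so $a$ has degree at most $k$ in $D$.

By (1), it suffices to split $D$ into $k$ matchings, since these will have $h_a=g_a$ for all $a$. In other words, we need a proper edge colouring of $D$ with colours in $[k]$.

Give colour $i$ to each edge that comes from a link $a_ib_i$. This partial colouring is proper because $X$ is a matching. *In a symmetric election, every edge is now coloured.*

Colour the one-way edges one at a time. If $ab$ is uncoloured, then by (2) some colour $i$ is missing at $a$ and some colour $j$ is missing at $b$. If $j$ is present at $a$, swap the colours $i$ and $j$ on the maximal path from $a$ coloured $j,i,j,\dots$. This path avoids $b$: it could reach $b$ only by an edge of colour $i$, hence after an even number of steps, which would put the one-way edge $ab$ on an odd cycle. Now $j$ is missing at both $a$ and $b$, and we give $ab$ colour $j$.

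**Step 3. The algorithm.**

Compute a maximum-weight feasible matching of $H$ and apply Step 2. By Step 1, the resulting $k$ matchings score at least as much as every committee.

It remains to turn each of these matchings $M$ into a candidate. Delete from $G$ every edge that gives a member of $N_M$ a partner she does not approve. Among the remaining matchings that cover $N_M$, choose one with the most approvers. This is an instance of the Fact, with weight $2$ on mutual edges and $1$ on one-way edges. The chosen matching is Pareto optimal and is approved by all of $N_M$, so the score does not drop.

The graph $H$ has $3kn$ vertices, so its matching takes $O((kn)^3)$ time. Colouring takes $O(k+n)$ time for each of at most $kn/2$ edges. The final replacements take $O(kn^3)$ time. ∎

## 3. Proof of Theorem 2

In a symmetric election, an agent approves a matching exactly when it covers her. Let the matching $P$ cover $S$, and suppose that a run of seq-$w$-Thiele ends with $h_a<\ell$ for all $a\in S$.

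Call an agent *needy* in a round if she was covered in fewer than $\ell$ earlier rounds. Covering a needy agent adds at least $w_\ell$ to the score. Covering any other agent adds at most $w_{\ell+1}$. The members of $S$ are needy throughout.

Each agent is covered while needy at most $\ell$ times, and each member of $S$ at most $\ell-1$ times. The total is at most $\ell n-|S|<k|S|$. So in some round the chosen matching $M$ covers fewer than $|S|$ needy agents, and hence fewer than $P$ does.

The components of $M\triangle P$ are vertex-disjoint alternating paths and cycles. For one of them, $Q$, the matching $M\triangle Q$ must therefore cover more needy agents than $M$. Switching along $Q$ changes coverage only at the two ends of a path. So it gains a needy agent and loses at most one agent, who is not needy.

Thus $M\triangle Q$ adds at least $w_\ell-w_{\ell+1}>0$ more to the score than $M$ does. So does any candidate whose approvers include those of $M\triangle Q$. This contradicts the choice of $M$. ∎

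## 4. Comparison and credit

**Theorem 1.** In [1], the index of a copy of an agent says which weight $w_j$ that copy earns. Rounds must then be assigned afterwards, and odd cycles can make this impossible. For example, a triangle has maximum degree two but is not a union of two matchings. This is the obstacle for which [1] needs Gallai–Edmonds.

In $H$, the index of $a_i$ is a round, and the weights sit on separate edges. Mutual pairs therefore arrive already scheduled. The Gallai–Edmonds theorem, the auxiliary election, its dummy agents and the translations to and from it all disappear. So do the padding to a regular multigraph and Hall's theorem.

The construction has precedents.

- Taking one copy of the graph per round, and absorbing unused copies at marginal cost, is the device of Trabelsi et al. [2]. For symmetric elections, $H$ amounts to attaching their gadget to every vertex of a possibly non-bipartite graph.
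- Absorbing gadgets go back to Tutte [3], and related reductions handle convex costs on the degrees of a subgraph [4].
- The two-colour swap in Step 2 is König's [5].

Our additional ingredient is to let the vertices $a''_j$ host one-way approvals. This is what allows a single reduction to cover both cases of (A) and their common generalization.

**Theorem 2.** Counting and switching along an alternating path are also the two ideas behind (B) in [1]. By counting first, we need only one switch in one round. This removes the substitute group that [1] constructs for every round, the lemma that all candidates have equal size, and the appeal to Gallai–Edmonds.

## Appendix. The sequential rules

Consider any approval election with $n$ agents in which candidates may be elected repeatedly and some candidate has an approver. Let $N_c$ be the set of approvers of $c$. Suppose that an oracle, given nonnegative weights on the agents, returns in time $r\ge n$ a candidate $c$ maximizing the weight of $N_c$, together with $N_c$. In matching elections $r=O(n^3)$: weight each edge by the total weight of the agents it pleases, apply the Fact, and make the result a candidate as in Step 3.

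Seq-$w$-Thiele needs one oracle call per round, with weights $w_{h_a+1}$. Theorems 1 and 2 of [1] state that seq-Phragmén and Rule X can be run in $O(knr)$ time. The proofs there use the Eisner–Severance breakpoint method. Dinkelbach's iteration [11] gives both bounds at once.

In both rules, the agents hold budgets $\beta_a\ge0$. Each of at most $k$ rounds finds the least $t\ge0$ at which some candidate $c$ has $f_c(t)\ge1$, elects such a candidate, and updates the budgets in $O(n)$ time. Here
$$f_c(t)=\sum_{a\in N_c}(\beta_a+t)\quad\text{(seq-Phragmén)},\qquad f_c(t)=\sum_{a\in N_c}\min(\beta_a,t)\quad\text{(Rule X)}.$$
Rule X stops if no such $t$ exists. One oracle call evaluates the nondecreasing function $f=\max_c f_c$ at a point and gives a maximizer. We show that $O(n)$ calls suffice per round.

Evaluate $f$ at $0$, at $1$, and at every $\beta_a$. If $f(0)\ge1$, take $t=0$. If all these values are below $1$, the rule is Rule X, and it stops because $f$ is constant beyond $\max_a\beta_a$. Otherwise there are consecutive test points $v<u$ with $f(v)<1\le f(u)$. On $[v,u]$, every $f_c$ is affine with slope in $\{0,\dots,n\}$.

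Start at $t=u$ and repeat the following. Find a maximizer $c$ at $t$. If $f_c(t)=1$, return $c$ and $t$. Otherwise, lower $t$ to the point of $(v,t)$ where $f_c$ equals $1$. This keeps $f(t)\ge1$.

On return, every $f_d$ is below $1$ at $v$ and at most $1$ at $t$. It is therefore below $1$ on $[0,t)$, so $t$ is least.

If consecutive iterations find $c$ at $t$ and $d$ at $t'<t$, and neither returns, then
$$f_d(t')>1=f_c(t')\qquad\text{and}\qquad f_d(t)\le f_c(t).$$
So $f_d$ has a smaller slope than $f_c$, and there are at most $n+2$ iterations. ∎
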